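\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Leb}{\operatorname{Leb}}

\title[The Bernoulli property for derived from Anosov maps]
{A short proof of the Bernoulli property for certain derived from Anosov
diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponce, Tahzibi and Var\~ao proved that a volume preserving Kolmogorov derived
from Anosov diffeomorphism of the $3$-torus is Bernoulli, provided that the
appropriate one of its center-stable and center-unstable foliations is
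absolutely continuous. We give a short proof of this theorem and of its version
in higher dimension.

We code orbits by the preimage of a grid of cubes under the semi-conjugacy to
the linear model. This coding is almost everywhere injective, and the joint law
of its past and future is absolutely continuous with respect to the product of
their laws. The weak Bernoulli property then follows from the martingale
convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

Every Bernoulli system has the Kolmogorov property. The converse fails, as
D.~Ornstein \cite{Or} showed, and by a construction of A.~Katok \cite{Ka} it
fails even for smooth systems. It does hold in the presence of enough
hyperbolicity. The usual method, introduced by D.~Ornstein and B.~Weiss
\cite{OW} for geodesic flows, is to match orbits along stable manifolds and so
verify the very weak Bernoulli condition. Y.~Pesin \cite{Pe} and N.~Chernov and
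C.~Haskell \cite{CH} carried this method over to nonuniformly hyperbolic
systems. More recently B.~Call and K.~Park \cite{CP} and N.~Alansari \cite{Al}
obtained the implication for measures with local product structure in
hyperbolic settings.

Partial hyperbolicity often gives the Kolmogorov property \cite{BW}, but the
matching method meets an obstacle there: orbits in one center-stable leaf need
not approach each other. G.~Ponce, A.~Tahzibi and R.~Var\~ao \cite{PTV}
overcame this obstacle for derived from Anosov diffeomorphisms, and G.~Ponce
\cite{Po} later adapted the method to diffeomorphisms with Lyapunov stable
center. Our purpose is to prove the main theorem of \cite{PTV} by a shorter
argument, in which no orbits are matched.

\subsection{Statement of results}

The terminology is that of \cite{PTV} and is recalled in \S\ref{sec:prelim}.
We write $m$ for the invariant volume, $A$ for the linearization of $f$,
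$\lambda^c_A$ for the center exponent of $A$, and $h$ for the semi-conjugacy
from $f$ to $A$.

\begin{maintheorem}[{\cite[Theorem A]{PTV}}]\label{thm:A}
Let $f$ be a derived from Anosov diffeomorphism of $\T^3$, of class $C^2$ and
preserving volume. Suppose that either
\begin{enumerate}
\item $\lambda^c_A<0$ and the foliation $\F^{cs}$ is absolutely continuous, or
\item $\lambda^c_A>0$ and the foliation $\F^{cu}$ is absolutely continuous.
\end{enumerate}
If $(f,m)$ is Kolmogorov, then it is Bernoulli.
\end{maintheorem}

The proof exhibits a weak Bernoulli generator, namely the preimage under $h$ of
almost any translate of a fine grid of cubes. That this partition generates is
a consequence of the next statement.

\begin{maintheorem}\label{thm:B}
Let $f$ be a derived from Anosov diffeomorphism of $\T^3$ and let $\nu$ be an
$f$-invariant probability measure which is ergodic for $f^2$. Then $h$ is
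injective on a Borel set of full $\nu$-measure.
\end{maintheorem}

For volume, almost everywhere injectivity is obtained in \cite[Theorem B]{PTV}
from a finer dichotomy on the center disintegration. We neither need nor
reprove that dichotomy.

\subsection{Technical considerations}

The proof in \cite{PTV} has two long parts. The first shows that volume is
atomic on the arcs collapsed by $h$. It uses Souslin sets, a measurable choice
theorem and an earlier theorem on mono-atomic disintegration. The second runs
the Ornstein--Weiss scheme. It constructs $\varepsilon$-regular coverings,
discards three families of bad atoms, builds an almost measure preserving
matching along $\F^{cs}$, and controls the matched orbits at their simultaneous
returns to a compact set on which $h$ is injective.

We replace the first part by one application of ergodicity. The conditional
mass lying below a point in its own fiber of $h$ is an invariant function,
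hence a constant, and this forces the conditional measures to be Dirac masses.

We replace the second part by a statement about null sets. Orbits are observed
only through $h$, which sends center-stable leaves into stable leaves of $A$.
Locally, the future of an itinerary therefore depends only on the center-stable
plaque, and its past only on the unstable plaque. In these coordinates volume
is absolutely continuous with respect to a product measure, and so the same is
true of the joint law of past and future. For a Kolmogorov system this already
implies the weak Bernoulli property. No Jacobian and no $\bar d$-distance has
to be estimated.

The individual devices are known, and the contribution of this note is to
combine them in this setting. The use of $h$, and of the order along its
fibers, comes from \cite{PTV}. The argument for Theorem~\ref{thm:B} is the
classical one for ergodic measures of monotone random maps of the line; compare
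\cite[\S1.8]{Ar}. Choosing a partition whose boundary is approached slowly is
standard in smooth ergodic theory; compare \cite{LS}. Weak Bernoulli criteria
such as Lemma~\ref{lem:WB} go back to F.~Ledrappier \cite{Le}; see also
H.~Berbee \cite{Be}. For Anosov diffeomorphisms, R.~Bowen \cite{Bo} proved that
smooth partitions are weak Bernoulli. We prove all of these steps in the form
we need. The results we quote are listed in \S\ref{sec:prelim}, and none of
them is taken from \cite{PTV}.

\subsection{Generalization to higher dimensions}

A foliation of $\T^d$ is \emph{quasi-isometric} if, in the universal cover, the
distance along its leaves is bounded by an affine function of the Euclidean
distance. Consider the following condition.
\begin{itemize}
\item[(H)] $f$ is a derived from Anosov diffeomorphism of $\T^d$, its center
bundle is one dimensional, and $\F^s$ and $\F^u$ are quasi-isometric.
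\end{itemize}
By \cite{BBI}, every derived from Anosov diffeomorphism of $\T^3$ satisfies
(H). Our proofs use the dimension only through (H), and we write them in that
generality. They thus give the following result, whose first half is
\cite[Theorem C]{PTV}.

\begin{maintheorem}\label{thm:C}
Theorems \ref{thm:A} and \ref{thm:B} remain true on $\T^d$ for diffeomorphisms
satisfying {\rm(H)}.
\end{maintheorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Partially hyperbolic dynamics}

Partial hyperbolicity is meant in the absolute sense. Thus there are a
$Df$-invariant splitting $E^s\oplus E^c\oplus E^u$, a Riemannian metric and
constants $a<b$ such that
\[
\|Df v^s\|<\min\{a,1\},\qquad a<\|Df v^c\|<b,\qquad \|Df v^u\|>\max\{b,1\}
\]
for all unit vectors $v^\sigma\in E^\sigma$. The foliations tangent to $E^s$
and $E^u$ are denoted by $\F^s$ and $\F^u$.

\begin{definition}
The \emph{linearization} of a diffeomorphism $f$ of $\T^d$ is the linear
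automorphism $A$ homotopic to $f$. A partially hyperbolic $f$ is \emph{derived
from Anosov} if $A$ has no eigenvalue of modulus one.
\end{definition}

From now on $f$ satisfies (H). We let $\R^d=E^-\oplus E^+$ be the splitting
into the contracting and expanding subspaces of $A$, and we mark lifts to
$\R^d$ by a tilde. We use the following facts.

\begin{itemize}
\item[(F1)] (Brin \cite{Br}.) The bundles $E^s\oplus E^c$, $E^c$ and
$E^c\oplus E^u$ are tangent to invariant foliations $\F^{cs}$, $\F^c$ and
$\F^{cu}$. Each leaf of $\F^{cs}$ is subfoliated by $\F^s$ and by $\F^c$.
\item[(F2)] (Hammerlindl \cite{Ha}.) The automorphism $A$ is partially
hyperbolic with a center eigenline $E^c_A$, and some homeomorphism of $\T^d$
carries $\F^c$ to the linear foliation parallel to $E^c_A$.
\item[(F3)] (Franks \cite{Fr}.) There is a continuous map
$h\colon\T^d\to\T^d$ with lifts satisfying
$\tilde h\circ\tilde f=A\circ\tilde h$ and
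$\sup_x|\tilde h(x)-x|<\infty$.
\item[(F4)] (Ures \cite{Ur}.) The map $\tilde h$ sends each leaf of
$\tilde\F^c$ into a line parallel to $E^c_A$, and each fiber $h^{-1}(y)$ lies
in a single center leaf.
\end{itemize}

The exponent $\lambda^c_A$ is the logarithm of the modulus of the eigenvalue of
$A$ on $E^c_A$. When $\lambda^c_A<0$ we have
\begin{equation}\label{eq:leaves}
\tilde h\bigl(\tilde\F^u(x)\bigr)\subset\tilde h(x)+E^+,\qquad
\tilde h\bigl(\tilde\F^{cs}(x)\bigr)\subset\tilde h(x)+E^-.
\end{equation}
Indeed, if $x'\in\tilde\F^u(x)$, then by (F3) the vectors
$A^n(\tilde h(x')-\tilde h(x))$ stay bounded as $n\to-\infty$, so
$\tilde h(x')-\tilde h(x)\in E^+$. In the same way stable leaves are sent into
translates of $E^-$. So are center leaves, by (F4) and $E^c_A\subset E^-$.
Finally, any two points of a center-stable leaf are joined by finitely many
stable and center arcs.

\subsection{Disintegration and absolute continuity}

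As in \cite{PTV}, a foliation is \emph{absolutely continuous} if, in every
foliated box, the conditional measures of $m$ on almost all plaques are
equivalent to the Riemannian volume of those plaques. The unstable foliation
always has a stronger property.

\begin{itemize}
\item[(F5)] (Brin--Pesin \cite{BP}, Pugh--Shub \cite{PS}.) If $f$ is $C^2$,
the holonomy of $\F^u$ between two $C^1$ transversals sends sets of zero
Riemannian volume to sets of zero Riemannian volume.
\end{itemize}

Let $U\subset\F^u(p)$ and $S\subset\F^{cs}(p)$ be small compact discs around a
point $p$. For $u\in U$ and $s\in S$, the local leaves $\F^{cs}_{\rm loc}(u)$
and $\F^u_{\rm loc}(s)$ meet in exactly one point, which we denote by $(u,s)$.
This identifies $U\times S$ with a neighborhood of $p$, which we call a
\emph{box}. The sets $\{u\}\times S$ are center-stable plaques and the sets
$U\times\{s\}$ are unstable plaques.

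\subsection{The Kolmogorov and Bernoulli properties}

The system $(f,m)$ is \emph{Bernoulli} if it is isomorphic to a Bernoulli
shift. It is \emph{Kolmogorov} if every nontrivial finite partition has
positive entropy. Both properties are unchanged when $f$ is replaced by
$f^{-1}$. For a finite partition $\xi$ we write
$\xi_j^k=\bigvee_{i=j}^{k}f^{-i}\xi$.

\begin{theorem}[Rokhlin--Sinai \cite{RS}]\label{thm:RS}
A Kolmogorov system is mixing, and for every finite partition $\xi$ the tail
$\sigma$-algebras $\bigcap_n\xi_{-\infty}^{-n}$ and $\bigcap_n\xi_n^{\infty}$
are trivial.
\end{theorem}

\begin{definition}
A finite partition $\xi$ is \emph{weak Bernoulli} if
\[
\beta_n:=\sup_{k\ge n}\ \sum_{C\in\xi_{-k}^{-n}}\ \sum_{D\in\xi_n^k}
\bigl|m(C\cap D)-m(C)\,m(D)\bigr|\longrightarrow0
\quad\text{as } n\to\infty.
\]
\end{definition}

\begin{theorem}[Friedman--Ornstein \cite{FO}]\label{thm:FO}
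A system with a finite generating partition which is weak Bernoulli is
Bernoulli.
\end{theorem}

\section{Proof of Theorem \ref{thm:B}}

By (F2), the center leaves are the orbits of a continuous flow $\varphi_t$
conjugate to a linear flow along $E^c_A$. This flow has no closed orbit, since
otherwise $A$ would send a primitive integer vector of $E^c_A$ to plus or minus
itself. Write $z\preceq x$ if $x=\varphi_t(z)$ for some $t\ge0$. This relation
is a $\sigma$-compact subset of $\T^d\times\T^d$, and it orders each center
leaf like $\R$. As the torus is connected, $f$ either preserves or reverses the
orientation of $\F^c$. Hence $f^2$ preserves $\preceq$.

Let $\{\nu_y\}$ be the conditional measures of $\nu$ on the fibers $h^{-1}(y)$.
Since $f$ maps $h^{-1}(y)$ onto $h^{-1}(Ay)$, uniqueness of the disintegration
gives $f_*\nu_y=\nu_{Ay}$ for $h_*\nu$-almost every $y$. The Borel function
\[
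q(x)=\nu_{h(x)}\bigl(\{z: z\preceq x\}\bigr)
\]
therefore satisfies $q\circ f^2=q$ almost everywhere. By ergodicity it is
almost everywhere equal to a constant $c$.

Fix a typical $y$. By (F4) we may regard $\nu_y$ as a probability measure on
$\R$, whose distribution function equals $c$ on a set $Z$ with $\nu_y(Z)=1$.
Choose $x_1\preceq x_2\preceq\cdots$ in $Z$ so that the half-lines
$\{z\preceq x_k\}$ cover $Z$. Each of them has measure $c$, so $c=1$. This
means that $z\preceq x$ for $\nu_y\times\nu_y$-almost every pair $(z,x)$. By
symmetry $x\preceq z$ for almost every pair as well, and so $\nu_y$ is a Dirac
mass. Consequently the Borel set
\[
X=\bigl\{x:\nu_{h(x)}(\{x\})=1\bigr\}
\]
has full measure. It contains at most one point of each fiber of $h$. \qed

\section{Proof of Theorem \ref{thm:A}}

Replacing $f$ by $f^{-1}$ if necessary, we assume that $\lambda^c_A<0$ and that
$\F^{cs}$ is absolutely continuous. Fix $L\ge1$ and $\theta\in(0,1)$ such that
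\begin{equation}\label{eq:hyp}
|A^nv|\le L\theta^{|n|}|v|\qquad
\text{for } v\in E^-,\ n\ge0,\ \text{ and for } v\in E^+,\ n\le0.
\end{equation}

\subsection{Partition by cubes}

Cut $\T^d$ into equal half-open cubes whose diameter is smaller than an
expansivity constant of $A$, and let $\Gamma$ be the union of their boundaries.
For $t,y\in\T^d$ put
\[
r_t(y)=\inf_{n\in\Z}\ \theta^{-|n|}\operatorname{dist}(A^ny,\Gamma+t).
\]

\begin{lemma}\label{lem:grid}
For almost every $t$, we have $r_t(h(x))>0$ for $m$-almost every $x$.
\end{lemma}

\begin{proof}
There is a constant $K$ such that the $\varepsilon$-neighborhood of $\Gamma$
has Lebesgue measure at most $K\varepsilon$ for all $\varepsilon>0$. Hence, for
every $y$,
\[
\Leb\{t:r_t(y)<\varepsilon\}\le K\varepsilon\sum_{n\in\Z}\theta^{|n|}.
\]
So $r_t(y)>0$ for almost every $t$, and Fubini's theorem for $\Leb\times m$
gives the lemma.
\end{proof}

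Fix such a $t$ and write $r=r_t$. Let $\alpha$ be the partition into the cubes
translated by $t$, and let $\xi=h^{-1}\alpha$. We define the \emph{past} and
the \emph{future} of a point $x$ by
\[
P(x)=\bigl(\alpha(A^nh(x))\bigr)_{n<0},\qquad
Q(x)=\bigl(\alpha(A^nh(x))\bigr)_{n\ge0},
\]
where $\alpha(y)$ is the cube containing $y$. Since $A^nh(x)=h(f^nx)$, these
are the two halves of the $\xi$-itinerary of $x$ under $f$.

Suppose that $h(x')=h(x)+v$ with $L|v|<r(h(x))$. Then
\begin{equation}\label{eq:same}
v\in E^-\ \Longrightarrow\ Q(x')=Q(x),\qquad
v\in E^+\ \Longrightarrow\ P(x')=P(x).
\end{equation}
Indeed, for the relevant $n$, \eqref{eq:hyp} shows that $|A^nv|$ is smaller
than the distance from $A^nh(x)$ to $\Gamma+t$. Thus $A^nh(x)$ and $A^nh(x')$
lie in the same cube.

\subsection{The joint law of past and future}

The next lemma is the only place where the hypothesis on $\F^{cs}$ enters.

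\begin{lemma}\label{lem:box}
Let $G$ be a Borel subset of a box $U\times S$, let $m_G$ be the restriction of
$m$ to $G$, and let $\sigma$ and $\tau$ be the marginals of $m_G$ on $U$ and on
$S$. Then $m_G\ll\sigma\times\tau$.
\end{lemma}

\begin{proof}
Let $\hat m$ be the projection to $U$ of the restriction of $m$ to the box, and
let $\ell$ be the Riemannian volume of $S$. Suppose that $Z\subset U\times S$
is a Borel set with $(\hat m\times\ell)(Z)=0$. For $\hat m$-almost every $u$,
the slice $\{s:(u,s)\in Z\}$ is $\ell$-null. The map $s\mapsto(u,s)$ is an
unstable holonomy, so by (F5) the set $Z$ has zero Riemannian volume in the
plaque $\{u\}\times S$. As $\F^{cs}$ is absolutely continuous, $Z$ is null for
almost every conditional measure, and hence $m(Z)=0$.

We may thus write $m_G=g\cdot(\hat m\times\ell)$. Then $\sigma=g_1\hat m$ and
$\tau=g_2\ell$, where $g_1(u)=\int g(u,\cdot)\,d\ell$ and
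$g_2(s)=\int g(\cdot,s)\,d\hat m$. Since $\sigma\{g_1=0\}=\tau\{g_2=0\}=0$, the
measure $m_G$ is carried by the set where $g_1(u)g_2(s)>0$. On this set
$\hat m\times\ell$ and $\sigma\times\tau$ are equivalent.
\end{proof}

\begin{lemma}\label{lem:ac}
$(P,Q)_*m\ll P_*m\times Q_*m$.
\end{lemma}

\begin{proof}
For each $k\ge1$, cover $\T^d$ by finitely many boxes $B$, so small that the
image under $\tilde h$ of a lift of $B$ has diameter less than $1/(Lk)$. To
each of them associate the set
\[
G=\{x\in B: r(h(x))\ge1/k\}.
\]
By Lemma~\ref{lem:grid}, these countably many sets cover $\T^d$ up to a null
set. It is therefore enough to show that $(P,Q)_*m_G\ll P_*m\times Q_*m$ for
each $G$.

Write $B=U\times S$ and let $x=(u,s)\in G$. The points $x$ and $u$ lie in one
center-stable plaque of $B$. By \eqref{eq:leaves} and the choice of $B$, we
have $h(u)=h(x)+v$ with $v\in E^-$ and $L|v|<1/k\le r(h(x))$. So $Q(x)=Q(u)$ by
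\eqref{eq:same}. In the same way $P(x)=P(s)$, because $x$ and $s$ lie in one
unstable plaque. Thus on $G$ the map $(P,Q)$ coincides with
\[
(u,s)\longmapsto\bigl(P(s),Q(u)\bigr).
\]
Pushing the relation $m_G\ll\sigma\times\tau$ of Lemma~\ref{lem:box} forward by
this map, we obtain
\[
(P,Q)_*m_G\ \ll\ P_*\tau\times Q_*\sigma\ =\ P_*m_G\times Q_*m_G\ \le\
P_*m\times Q_*m. \qedhere
\]
\end{proof}

\subsection{The weak Bernoulli property}

The last lemma uses only Lemma~\ref{lem:ac} and the Kolmogorov property.

\begin{lemma}\label{lem:WB}
The partition $\xi$ is weak Bernoulli.
\end{lemma}

\begin{proof}
Put $\pi=P_*m\times Q_*m$. By Lemma~\ref{lem:ac}, $(P,Q)_*m=\rho\,\pi$ for some
$\rho\in L^1(\pi)$ with $\int\rho\,d\pi=1$. Let $\mathcal T_n^-$ be the
$\sigma$-algebra on the space of pasts generated by the coordinates $i\le-n$.
Let $\mathcal T_n^+$ be the one on the space of futures generated by the
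coordinates $i\ge n$. Denote by $\mathbb E_n$ the conditional expectation on
$\mathcal T_n^-\otimes\mathcal T_n^+$ with respect to $\pi$.

Let $\psi=\psi^-\otimes\psi^+$ be the product of a bounded function of the past
and a bounded function of the future. Since $\pi$ is a product measure,
\[
\mathbb E_n\psi=
\mathbb E(\psi^-\mid\mathcal T_n^-)\otimes\mathbb E(\psi^+\mid\mathcal T_n^+).
\]
Both tails are trivial by Theorem~\ref{thm:RS}. The reverse martingale theorem
therefore gives $\mathbb E_n\psi\to\int\psi\,d\pi$ in $L^1(\pi)$. Such
functions $\psi$ span a dense subspace of $L^1(\pi)$, and the operators
$\mathbb E_n$ have norm one. So the convergence holds for every
$\psi\in L^1(\pi)$, and in particular $\|\mathbb E_n\rho-1\|_{L^1(\pi)}\to0$.

Now view $C\in\xi_{-k}^{-n}$ and $D\in\xi_n^k$ as cylinders in the spaces of
pasts and of futures. Then $C\times D\in\mathcal T_n^-\otimes\mathcal T_n^+$,
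and
\[
m(C\cap D)-m(C)\,m(D)=\int_{C\times D}(\rho-1)\,d\pi
=\int_{C\times D}(\mathbb E_n\rho-1)\,d\pi.
\]
Summing absolute values over $C$ and $D$ gives
$\beta_n\le\|\mathbb E_n\rho-1\|_{L^1(\pi)}\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Since $(f,m)$ is mixing, $m$ is ergodic for $f^2$. By Theorem~\ref{thm:B}, $h$
is injective on a Borel set $X$ of full volume. If $x,x'\in X$ have the same
$\xi$-itinerary, then $A^nh(x)$ and $A^nh(x')$ lie in the same cube for every
$n\in\Z$. By expansivity $h(x)=h(x')$, and so $x=x'$. The iterates of $\xi$
thus separate the points of $X$, which means that $\xi$ is a generating
partition. By Lemma~\ref{lem:WB} and Theorem~\ref{thm:FO}, $(f,m)$ is
Bernoulli.
\end{proof}

Both proofs were carried out on $\T^d$ under condition (H), so
Theorem~\ref{thm:C} is proved as well.

\end{document}
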